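\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Ithm}{Theorem}
\newtheorem{Icor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{hypH}{Hypothesis (H)}
\theoremstyle{remark}
\newtheorem{Iremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{\mathbf T}
\newcommand{\TT}{\mathbb T}
\newcommand{\bff}{\mathbf f}
\newcommand{\bu}{\mathbf u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Tfn}{T_{f,n}}
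\newcommand{\wh}{\widehat}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Ch}{char}
\DeclareMathOperator{\diag}{diag}

\title[The anticyclotomic divisibility for modular forms]
{A short proof of the anticyclotomic divisibility for modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reprove the theorem of Chida and Hsieh on the anticyclotomic main conjecture
for ordinary modular forms, under weaker hypotheses. The proof uses no
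multiplicity one theorem, no Ihara lemma, no Hida theory, and no freeness or
structure theorem for Selmer groups.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Extending the work of Bertolini and Darmon \cite{BD05} on elliptic curves, Chida
and Hsieh \cite{CH15} proved that the anticyclotomic $p$-adic $L$-function of an
ordinary modular form lies in the characteristic ideal of the dual Selmer group.
The aim of this article is to give a simpler proof of their theorem. We begin
with its statement.

Let $f=\sum \mathbf a_n(f)q^n\in S_k(\Gamma_0(N))$ be a newform, and let $K$ be
an imaginary quadratic field of discriminant $-D_K$. We suppose that $N=N^+N^-$,
where all prime factors of $N^+$ split in $K$, and that
\begin{equation}\tag{ST}
\text{$N^-$ is a product of an odd number of distinct primes, all inert in $K$.}
\end{equation}
Fix a prime $p\nmid ND_K$ and an embedding $\bar\Q\hookrightarrow\bar\Q_p$. The
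coefficients of $f$ generate a finite extension $E$ of $\Q_p$, with ring of
integers $\cO$ and uniformizer $\varpi$. We suppose that
\begin{equation}\tag{ord}
\mathbf a_p(f)\in\cO^\times .
\end{equation}
Put $r=(k-2)/2$. Write $\varepsilon$ for the cyclotomic character, $\rho_f$ for
the Galois representation of $f$ with determinant $\varepsilon^{k-1}$, and
$\rho=\rho_f\otimes\varepsilon^{-r}$ for its self-dual twist. Let $T_f$ be a
stable lattice in $\rho$, let $A_f=T_f\otimes E/\cO$, and let $F_p^+A_f$ be the
image of the line on which inertia at $p$ acts by $\varepsilon^{k/2}$. Denote by
$K_\infty$ the anticyclotomic $\Z_p$-extension of $K$, and put
$\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\cO[[\Gamma]]$. The minimal Selmer group is
\[
\Sel(K_\infty,A_f)=\ker\Big\{H^1(K_\infty,A_f)\to
\prod_{w\nmid p}H^1(K_{\infty,w},A_f)\times
\prod_{w\mid p}H^1(K_{\infty,w},A_f/F_p^+A_f)\Big\}.
\]
Its Pontryagin dual is finitely generated over $\Lambda$. On the analytic side we
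have the theta element $\theta_\infty\in\Lambda$ of \cite{CH18}, recalled in
\S\ref{SS:theta}. Its square $L_p(K_\infty,f)=\theta_\infty^2$ interpolates the
central values $L(f/K,\chi,k/2)$.

\begin{hypH}\leavevmode
\begin{enumerate}
\item $p>k+1$, and $\F_p^\times$ contains more than five $(k-1)$-th powers.
\item The residual representation $\bar\rho$ is absolutely irreducible.
\item $\bar\rho$ is ramified at every prime $q\mid N^-$ with $q^2\equiv1\pmod p$.
\end{enumerate}
\end{hypH}
As in \cite{CH15}, we also need
\begin{equation}\tag{PO}
\text{$\mathbf a_p(f)^2-1$ is a $p$-adic unit if $k=2$.}
\end{equation}

\begin{Ithm}\label{T:A}
Assume \textup{(H)} and \textup{(PO)}. Then
\[\Ch_\Lambda\Sel(K_\infty,A_f)^\vee\supset (L_p(K_\infty,f)).\]
\end{Ithm}

\begin{Iremark}
The hypothesis $(\mathrm{CR}^+)$ of \cite{CH15} consists of (H) and two more
conditions: $\bar\rho$ stays absolutely irreducible over the quadratic subfield
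of $\Q(\mu_p)$, and $\bar\rho$ is ramified at all primes dividing $N^+$. So
Theorem~\ref{T:A} contains \cite[Theorem 1]{CH15}. Conditions at $N^+$ are
discussed in \cite{KPW}, and later treatments add to them (see
$(\mathrm{CR}^+)$(4) in \cite{Xie} and (CR 4) in \cite{LN}). None is needed here.
\end{Iremark}

Since $\theta_\infty$ has $\mu$-invariant zero \cite[Theorem C]{CH18}, we get:
\begin{Icor}
Under \textup{(H)} and \textup{(PO)}, $\Sel(K_\infty,A_f)^\vee$ is a torsion
$\Lambda$-module with $\mu$-invariant zero.
\end{Icor}

The proof in \cite{CH15}, which builds on \cite{BD05} and \cite{PW}, has two
halves. The first constructs an Euler system by level raising. It rests on a
multiplicity one theorem obtained by the Taylor--Wiles method, on the Ihara lemma
of Diamond and Taylor, and on Hida theory. The second is an induction which
requires the freeness of certain Selmer groups over $\Lambda/\varpi^n$. Howard
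\cite{Ho06} recast the second half as a theory of bipartite Euler systems, based
on Poitou--Tate duality and a Cassels--Tate pairing; the recent papers \cite{LPV}
and \cite{LN} take this route. The work closest to ours is that of Xie
\cite{Xie}, who saw that Ihara's lemma can be avoided by allowing the form in the
second reciprocity law to be divisible by $\varpi$. He keeps multiplicity one and
the induction of Bertolini and Darmon.

We retain the Heegner classes and the two reciprocity laws of \cite{BD05}, the
passage to weight two and level $p^n$ and the local argument at $p$ from
\cite{CH15}, and Xie's observation. Following Mazur and Rubin \cite[\S5.3]{MR}
and Howard, we treat one character of $\Gamma$ at a time and tolerate bounded
errors. The simplification comes from two changes.

First, we never identify a Hecke quotient of the Tate module of a Shimura curve
with $T_f/p^n$. By the theorem of Boston, Lenstra and Ribet \cite{BLR}, that
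quotient has the form $T_f/p^n\otimes\cN_0$. A definite eigenform $g$ modulo
$p^n$ defines a linear form on $\cN_0$, hence a map from the Tate module to
$T_f/p^n$. For this map the first reciprocity law holds exactly, whatever the
size of $\cN_0$ (Theorem~\ref{T:raising}). Weak forms of level raising, which
suffice for finiteness theorems, were used earlier by Nekov\'a\v r \cite{Ne12}.

Second, the induction (Proposition~\ref{P:induction}) does not compare Selmer
groups of different levels, and it never divides a cohomology class. It runs over
submodules $S$ of a single Selmer group. If $S$ has exponent $\pi^e$, then making
$S$ locally trivial at two admissible primes lowers its length by at most $2e$.
For a suitable choice of the two primes, the valuation of the theta element drops
by at least $e$, up to a bounded error. The only global duality involved is that
the local invariants of a Brauer class add up to zero.

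No result proved in \cite{CH15} is used. The geometric input is the classical
description of the reductions of Shimura curves, stated in \S\ref{S:curves}. We
do not recover the primitivity of the form in the second reciprocity law, which
is proved in \cite{CH15} and plays no role here.

The plan is as follows. In \S\ref{S:Selmer} we study local conditions, and in
\S\ref{S:forms} and \S\ref{S:curves} we set up quaternionic forms and Shimura
curves. The cohomology classes are constructed in \S\ref{S:ES} and their
reciprocity laws are proved in \S\ref{S:rec}. Theorem~\ref{T:A} is proved in
\S\ref{S:argument}.

\subsubsection*{Notation}
Hypotheses (H) and (PO) are in force throughout; in particular $p\ge7$. We fix an
embedding $\bar\Q\hookrightarrow\bar\Q_q$ for each prime $q$. Frobenius elements
are arithmetic, and $I_v$ is the inertia group at $v$. For $q\nmid pN$ put
$\alpha_q=q^{-r}\mathbf a_q(f)=\Tr\rho(\Frob_q)$, and let $\alpha_p$ be the unit
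root of $X^2-\mathbf a_p(f)X+p^{k-1}$. Put $\cO_n=\cO/p^n$ and $\Tfn=T_f/p^n$. A
hat denotes tensor product with $\wh\Z$, and a superscript $(\ell)$ removes the
component at $\ell$.

Let $H_m$ be the ring class field of conductor $p^m$. Put $K_m=H_m\cap K_\infty$
and $\Gamma_m=\Gal(K_m/K)$. The geometrically normalized reciprocity map
$a\mapsto\sigma_a$ identifies
$G_m=K^\times\backslash\wh K^\times/(\wh\Z+p^m\wh\cO_K)^\times$ with $\Gal(H_m/K)$.
Recall that the primes of $K$ above an inert $q\ne p$ split completely in $H_m$,
while those above a split $q\neq p$ have infinite decomposition group in $\Gamma$.
The characteristic ideal of a non-torsion module is zero.

\section{Selmer groups}\label{S:Selmer}
\subsection{The Galois representation}
We use the following local descriptions of $\rho$ (\cite{Wi88}, \cite{Ca86b}). The
group $G_{\Q_p}$ acts on $T_f/F_p^+T_f$ by $\psi^-=u\varepsilon^{-r}$, where $u$
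is unramified with $u(\Frob_p)=\alpha_p$, and on $F_p^+T_f$ by
$\psi^+=\varepsilon/\psi^-$. For $q\mid N^-$, the restriction of $\rho$ to
$G_{\Q_q}$ is $\sm{\varepsilon}{*}{0}{1}$ up to an unramified twist of order at
most two. So there is a submodule $F_q^+T_f\simeq\cO(1)$ of the $G_{K_q}$-module
$T_f$ with trivial quotient $\cO$.

\begin{lm}\label{L:local}\leavevmode
\begin{enumerate}
\item The reductions $\bar\psi^+$ and $\bar\psi^-$ are distinct, and $\bar\psi^-$
is non-trivial on $G_{K_{\infty,w}}$ for every $w\mid p$.
\item For $q\mid N^-$, every $G_{K_q}$-homomorphism $\cO(1)\to\Tfn$ has image in
$F_q^+\Tfn$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) On inertia $\bar\psi^+/\bar\psi^-=\bar\varepsilon^{k-1}$, and $k-1$ is odd.
Let $v$ be the place of $K$ below $w$. The character $\bar\psi^-$ is non-trivial
on $G_{K_v}$: for $k>2$ because $0<r<p-1$ and $K_v/\Q_p$ is unramified, and for
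$k=2$ by (PO). Its order is prime to $p$, so it stays non-trivial over a pro-$p$
extension.

(2) If $q^2\not\equiv1\pmod p$, there is no non-zero map $\cO(1)\to\cO_n$.
Otherwise $\Tfn^{I_q}=F_q^+\Tfn$ by (H)(3).
\end{proof}

The next lemma is a variant of results in \cite[\S6.1]{CH15}.
\begin{lm}\label{L:image}
The group $\rho(G_\Q)$ contains $-1$ and an element $h$ with eigenvalues $1$ and
$\zeta\in\Z_p^\times$, where $\zeta^2\not\equiv1\pmod p$. Each of the two cosets
of $G_K$ in $G_\Q$ maps onto $\rho(G_\Q)$.
\end{lm}
\begin{proof}
The last claim holds because inertia at a prime dividing $D_K$ is killed by
$\rho$ and is not contained in $G_K$. It is enough to find the two elements in
$H=\bar\rho(G_\Q)$, since a lift $x$ can then be replaced by $\lim_j x^{p^j}$. We
use Dickson's classification of the finite subgroups of $\PGL_2(\bar\F_p)$.

Suppose that $p\mid\#H$. As $H$ is irreducible, after conjugation
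$\SL_2(\F')\subset H\subset\bar\F_p^\times\GL_2(\F')$ for a finite field $\F'$.
Take $x\in H$ whose determinant $a$ generates $\F_p^\times$. Then
$x^2\in\GL_2(\F')$, so $\diag(1,a^2)\in H$. Here $a^4\ne1$ because $p\ge7$.

Suppose that $p\nmid\#H$. The projective image of inertia at $p$ is cyclic of
order $\#(\F_p^\times)^{k-1}$, which is even and greater than $5$. So the
projective image of $H$ is dihedral, with a rotation subgroup of even order. In a
suitable basis $H$ then contains some $\diag(a,-a)$ and an antidiagonal matrix,
and their commutator is $-1$. Finally let $q\mid N^-$. Inertia at $q$ is
unipotent, so $\bar\rho$ is unramified at $q$, and $q^2\not\equiv1\pmod p$ by
(H)(3). One of $\pm\bar\rho(\Frob_q)$ has eigenvalues $1$ and $q$.
\end{proof}
As $\Gamma$ is pro-$p$, we have $-1\in\rho(G_{K_\infty})$. Hence
$H^0(K_\infty,A_f)=0$.

\subsection{Local conditions}\label{SS:twists}
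Let $\cO'$ be the ring of integers of a finite extension of $E$, with uniformizer
$\pi$ and valuation $\ord$ normalized by $\ord\pi=1$. Let
$\chi:\Gamma\to\cO'^\times$ be a continuous character, extended to $\Lambda$. If
$\fm_\Lambda$ is the maximal ideal of $\Lambda$, define $d_\chi\ge1$ by
$\chi(\fm_\Lambda)\cO'=\pi^{d_\chi}\cO'$. Put
\[
W=A_f\otimes_\cO\cO'(\chi),\quad W^*=A_f\otimes_\cO\cO'(\chi^{-1}),\quad
W_e=W[\pi^e],\quad W_e^*=W^*[\pi^e].
\]
Since $H^0(K,W)=0$, we may identify $H^1(K,W_e)$ with $H^1(K,W)[\pi^e]$, and
likewise for $W^*$. The determinant on $T_f$ gives a perfect pairing
$W_e\times W_e^*\to(\cO'/\pi^e)(1)$, and so local pairings
$\langle\,,\rangle_v:H^1(K_v,W_e)\times H^1(K_v,W_e^*)\to\cO'/\pi^e$. By class
field theory,
\begin{equation}\label{E:sum}
\sum_v\langle x,y\rangle_v=0\qquad(x\in H^1(K,W_e),\ y\in H^1(K,W_e^*)).
\end{equation}

\begin{defn}
A class in $H^1(K,W)$ is \emph{good} at a finite place $v$ if its image vanishes
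in $H^1(I_v,W)$ when $v\nmid pN^-$, and in $H^1(K_v,W/F_v^+W)$ when $v\mid pN^-$.
The same definition applies to $W^*$.
\end{defn}

\begin{prop}\label{P:orth}
There is an integer $c_0\geq0$, independent of $\cO'$, $\chi$, $e$ and $v$, with
the following property. Put $C=c_0d_\chi$. If $x\in H^1(K,W_e)$ and
$y\in H^1(K,W_e^*)$ are good at $v$, then $\pi^{C}\langle x,y\rangle_v=0$.
\end{prop}
\begin{proof}
Let $v\mid pN^-$. The group $H^0(K_v,W/F_v^+W)$ is divisible: it is zero for
$v\mid p$ by Lemma~\ref{L:local}(1), and it is all of $W/F_v^+W$ for $v\mid N^-$.
So $H^1(K_v,W_e/F_v^+W_e)$ injects into $H^1(K_v,W/F_v^+W)$, and $\res_vx$ comes
from $H^1(K_v,F_v^+W_e)$. The same is true of $y$. The line $F_v^+$ is isotropic,
so $\langle x,y\rangle_v=0$.

Let $v\nmid pN^-$. The restriction of $x$ to $I_v$ is a Frobenius-invariant
element of
\[\ker\{H^1(I_v,W_e)\to H^1(I_v,W)\}=W^{I_v}/\pi^eW^{I_v}.\]
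This module is a quotient of $D_v\otimes\cO'(\chi)$, where $D_v$ is the finite
quotient of $A_f^{I_v}$ by its maximal divisible subgroup. We have $D_v=0$ unless
$v\mid N^+$. For $v\mid N^+$, some positive power of $\Frob_v$ acts trivially on
$D_v$, and its image $\gamma_v\in\Gamma$ is not $1$. The ideal
$\mathfrak a_v=(\#D_v,\gamma_v-1)$ has finite index in $\Lambda$, and
$\chi(\mathfrak a_v)$ kills the restriction of $x$ to $I_v$. Choose $c_1$ with
$\fm_\Lambda^{c_1}\subset\mathfrak a_v$ for all $v\mid N^+$. Then
$\pi^{c_1d_\chi}x$ is unramified at $v$ as a class with coefficients in $W_e$,
and similarly for $y$. Unramified classes are orthogonal, so we can take
$c_0=2c_1$.
\end{proof}

Put $\cX=\Sel(K_\infty,A_f)^\vee$, with $\Gamma$ acting by
$(\gamma x)(s)=x(\gamma s)$. Complex conjugation acts on the Selmer group and
inverts $\Gamma$, so the opposite convention gives an isomorphic module.

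\begin{lm}\label{L:descent}
The Pontryagin dual of $\cX\otimes_{\Lambda,\chi}\cO'$ is isomorphic to a
submodule $S_\chi$ of $H^1(K,W^*)$ whose elements are good at every finite place.
\end{lm}
\begin{proof}
The dual is $(\Sel(K_\infty,A_f)\otimes\cO'(\chi^{-1}))^\Gamma$. It lies in
$H^1(K_\infty,W^*)^\Gamma$, which equals $H^1(K,W^*)$ because
$H^0(K_\infty,W^*)=0$. Its elements are good at $v\nmid pN^-$ because $v$ is
unramified in $K_\infty$, and at $v\mid N^-$ because $v$ splits completely. At
$v\mid p$, use inflation-restriction and the vanishing of
$H^0(K_{\infty,w},W^*/F_p^+W^*)$ given by Lemma~\ref{L:local}(1).
\end{proof}

\subsection{Admissible primes}\label{SS:adm}
Let $n\ge1$ and $\nu=\ord(p^n)$. We identify $W_\nu$ with
$\Tfn\otimes\cO'(\chi)$.
\begin{defn}[\cite{BD05}]
A prime $\ell\nmid pN$ is \emph{$n$-admissible} if it is inert in $K$, if
$\ell^2\not\equiv1\pmod p$, and if
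$\alpha_\ell\equiv\epsilon_\ell(\ell+1)\pmod{p^n}$ for a sign $\epsilon_\ell$.
\end{defn}
For such $\ell$, the eigenvalues of $\Frob_\ell$ on $\Tfn$ are $\epsilon_\ell\ell$
and $\epsilon_\ell$, which differ modulo $\varpi$. So we can fix a decomposition of
$G_{K_\ell}$-modules
\[\Tfn=\cO_n\bu^+\oplus\cO_n\bu^-\simeq\cO_n(1)\oplus\cO_n.\]
Fix $\tau_\ell\in I_\ell$ generating the maximal pro-$p$ quotient of $I_\ell$. As
$\ell^2\not\equiv1\pmod p$, evaluation at $\tau_\ell$ identifies
$H^1(K_\ell,\cO_n\bu^+)$ with $\cO_n\bu^+$. The group $H^1(K_\ell,\cO_n\bu^-)$
consists of the unramified classes, and evaluation at Frobenius identifies it with
$\cO_n\bu^-$. We obtain coordinates
\[(\partial_\ell,v_\ell):H^1(K_\ell,\Tfn)\xrightarrow{\sim}\cO_n^2,\qquad
(\partial_\ell,v_\ell):H^1(K_\ell,W_\nu)\xrightarrow{\sim}(\cO'/\pi^\nu)^2.\]
In the same way, for $e\le\nu$, each of $H^1(K_\ell,W_e)$ and
$H^1(K_\ell,W_e^*)$ is the sum of a \emph{singular} part and an unramified part,
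both free of rank one over $\cO'/\pi^e$. The evaluations show that the maps from
level $e$ to level $\nu$ are injective and respect the two parts. By local
duality, the singular part for $W_e$ pairs perfectly with the unramified part for
$W_e^*$. A class is good at $\ell$ exactly when it is unramified there.

\section{$p$-adic modular forms on definite quaternion algebras}\label{S:forms}
\subsection{Admissible forms}
Fix $n$. A \emph{level} consists of a quaternion algebra $B\supset K$ over $\Q$,
an Eichler order $R\supset\cO_K$ of level $N^+$ in $B$, and an isomorphism
$R_p\simeq M_2(\Z_p)$. We require the discriminant $\Delta_B$ to be the product of
$N^-$ and some $n$-admissible primes. We denote the level simply by $B$, and put
\[
\cU=\{x\in\wh R^\times: x_p\equiv\sm ab0a \bmod p^n\text{ for some }a,b\},\qquad
\varsigma_m=\diag(p^m,1)\in B_p^\times .
\]
Then $\wh\Z^\times\subset\cU$. Also
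$\varsigma_m^{-1}(\wh\Z+p^m\wh\cO_K)^\times\varsigma_m\subset\cU$ for $m\ge n$.

A double coset $\cU x\cU=\bigsqcup x_i\cU$ acts on formal sums of elements of
$\wh B^\times/\cU$ by $[b]\mapsto\sum[bx_i]$. Taking for $x$ the local elements
$\diag(q,1)$ for $q\nmid pN^+\Delta_B$, $\diag(p,1)$, and $\diag(a,1)$ for
$a\in\Z_p^\times$, we get commuting operators $T_q$, $U_p$ and $\langle a\rangle$.
For $U_p$ the representatives are $x_i=\sm pi01$ with $0\le i<p$. Let $\TT_B$ be the
polynomial ring over $\cO$ on these symbols. Define $\lambda:\TT_B\to\cO$ by
\[\lambda(T_q)=\alpha_q,\qquad\lambda(U_p)=\alpha_p,\qquad
\lambda(\langle a\rangle)=a^r.\]
If $B$ is definite, put $X_B=B^\times\backslash\wh B^\times/\cU$. Functions on
$X_B$ are extended linearly to $\cO[X_B]$.

\begin{defn}
An \emph{$n$-admissible form} is a pair $\cD=(B,g)$, where $B$ is a definite level
and $g:X_B\to\cO_n$ satisfies $g(tx)=\lambda(t)g(x)$ for all $t\in\TT_B$. For
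$m\ge n$ its theta element is
\[\theta_m(\cD)=\sum_{a\in G_m}g([a\varsigma_m])\,\sigma_a|_{K_m}\in\cO_n[\Gamma_m].\]
\end{defn}
In contrast with \cite{CH15}, the function $g$ may vanish modulo $\varpi$, and no
Hecke operators at primes dividing $N^+\Delta_B$ are involved.

\subsection{The theta element of $f$}\label{SS:theta}
We recall the definition of $\theta_\infty$ from
\cite[\S2.2, \S4.1 and Definition 4.1]{CH18}. Let $\Delta_B=N^-$ and
$\cO_K=\Z[\vartheta]$. Conjugating the Eichler order and the splitting at $p$ used
there by the element denoted $\varsigma^{(0)}$ there, we get a level in our sense.
The Gross points of conductor $p^m$ become the $a\varsigma_m$. The image of
$\vartheta$ in $M_2(\Z_p)$ becomes $\sm{\vartheta}{-1}{0}{\bar\vartheta}$ if $p$
splits and $\sm{0}{-1}{\vartheta\bar\vartheta}{\vartheta+\bar\vartheta}$ if $p$ is
inert.

Let $x\in\GL_2(\Q_p)$ act on binary forms of degree $2r$ by
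$xP=\det(x)^{-r}P((X,Y)x)$. Let $Q(X,Y)$ be the determinant of the matrix with rows
$(X,Y)$ and $(X,Y)\vartheta$. Then $Q$ has coefficients in $\Z_p$, we have
$Q(X,0)=-X^2$, and $Q^r$ spans the line fixed by $K_p^\times$.

Using the invariant pairing on binary forms, which is perfect over $\cO$ as
$p>k-2$, we view the $p$-stabilized integral Jacquet--Langlands transfer of $f$ as
a function $\bff(b,P)$ of $b\in B^\times\backslash\wh B^\times$ and a form $P$. It
is linear in $P$ and has values in $\cO$ when $P$ is integral. It satisfies
$\bff(bx,P)=\bff(b,x_pP)$ for $x\in\wh R^\times$ with $x_p$ upper triangular modulo
$p$. It has $T_q$-eigenvalue $\alpha_q$ for $q\nmid pN$, and
\[\sum_{0\le i<p}\bff(bx_i,\,p^rx_i^{-1}P)=\alpha_p\,\bff(b,P),\qquad x_i=\sm pi01.\]
Up to a $p$-adic unit, the image of $\theta_\infty$ in $\cO[\Gamma_m]$ is by
definition
\[\alpha_p^{-m}\sum_{a\in G_m}\bff(a\varsigma_m,\,p^{mr}\varsigma_m^{-1}Q^r)\,
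\sigma_a|_{K_m}.\]
The following congruence is due to Chida and Hsieh.

\begin{prop}\label{P:start}
There is an $n$-admissible form $\cD_f=(B,g)$ with $\Delta_B=N^-$ such that, for
all $m\ge n$, the image of $\theta_\infty$ in $\cO_n[\Gamma_m]$ is a unit multiple
of $\theta_m(\cD_f)$.
\end{prop}
\begin{proof}
Put $g([b])=\bff(b,X^{2r})\bmod p^n$. An upper triangular matrix with diagonal
$(a,d)$ multiplies $X^{2r}$ by $(a/d)^r$. Hence $g$ is $\cU$-invariant and has
$\langle a\rangle$-eigenvalue $a^r$. For the same reason
$p^rx_i^{-1}X^{2r}=X^{2r}$, so $g$ has $U_p$-eigenvalue $\alpha_p$. Finally
$p^{mr}\varsigma_m^{-1}Q^r=Q(X,p^mY)^r\equiv(-1)^rX^{2r}\pmod{p^m}$.
\end{proof}

\section{Shimura curves}\label{S:curves}
This section lists the standard facts that we quote. None of them involves $f$.

\subsection{Jacobians and CM points}
For an indefinite level $B$, let $M_B$ be the smooth projective Shimura curve over
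$\Q$ with
\[M_B(\CC)=B^\times\backslash(\CC\smallsetminus\R)\times\wh B^\times/\cU.\]
The reduced norm identifies its set of geometric components with
$\Z_p^\times/(\Z_p^\times)^2$. By ``degree zero'' we mean degree zero on each
component. Let $J_B=\mathrm{Pic}^0(M_B)$, and let $\bT_B$ be its $p$-adic Tate
module tensored with $\cO$. The Hecke operators act on divisors by
$[z,b]\mapsto\sum[z,bx_i]$, and this makes $\bT_B$ a $\TT_B[G_\Q]$-module.

We choose the fixed point $z_B\in\CC\smallsetminus\R$ of $K^\times$ so that
Shimura's reciprocity law reads $\sigma_a[z_B,b]=[z_B,ab]$. Thus
\[P_m(a)=[z_B,a\varsigma_m]\in M_B(H_m)\qquad(a\in G_m,\ m\ge n).\]
If $\ell\ne p$ is inert, every class in $G_m$ has a representative with $a_\ell=1$.

Let $B$ be any level and $\ell\nmid\Delta_B$ an $n$-admissible prime. A
\emph{neighbour of $B$ at $\ell$} is a level $B'$ of discriminant $\Delta_B\ell$,
together with an identification $\wh B^{(\ell)}=\wh B'^{(\ell)}$ respecting $K$, the
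orders and the splittings at $p$. Then $\TT_{B'}\subset\TT_B$.

\subsection{Good reduction}
For the next theorem see \cite[\S\S10--11]{Ca86a} and \cite[\S3]{CV}; compare
\cite[\S3]{Zh14}.
\begin{thm}\label{T:good}
Let $B$ be an indefinite level and let $\ell\nmid pN^+\Delta_B$ be a prime.
\begin{enumerate}
\item $M_B$ has good reduction at $\ell$, and
$\Frob_\ell^2-T_\ell\Frob_\ell+\ell=0$ on $\bT_B$.
\item Let $\ell$ be $n$-admissible. For a suitable neighbour $B'$ of $B$ at $\ell$,
the set of supersingular points of the reduction is identified with $X_{B'}$,
compatibly with $\TT_{B'}$. These points are rational over $\F_{\ell^2}$. For
$b\in\wh B^{(\ell)\times}$, the point $[z_B,b]$ reduces to $[b]$.
\end{enumerate}
\end{thm}

\subsection{Bad reduction}
The following is the theorem of \v Cerednik and Drinfeld \cite[Chapter III]{BC},
with the description of CM points in \cite[\S5]{BD98}. It is set out for arbitrary
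level in \cite[\S1]{Ne12}.
\begin{thm}\label{T:CD}\leavevmode
\begin{enumerate}
\item If $B$ is an indefinite level and $q\mid\Delta_B$, then $J_B$ has split toric
reduction over $K_q$.
\item Let $B$ be a definite level and $\ell\nmid\Delta_B$ an $n$-admissible prime.
For a suitable neighbour $B'$ of $B$ at $\ell$, the curve $M_{B'}$ has a semistable
model over $\cO_{K_\ell}$ with dual graph
\[B^\times\backslash\big(\mathcal T_\ell\times\Z/2\Z\times
\wh B^{(\ell)\times}/\cU^{(\ell)}\big).\]
Here $\mathcal T_\ell$ is the tree of $B_\ell^\times$, and $B^\times$ acts on
$\Z/2\Z$ through the $\ell$-adic valuation of the reduced norm. The thickness
$w(y)$ of the node attached to an edge $y$ is the order of the image in
$B^\times/\Q^\times$ of the stabilizer of a lift of $y$. The set of vertices is
$\cV=X_B\times\Z/2\Z$, and the $\ell+1$ vertices adjacent to a lift of $(x,j)$ map
to $(T_\ell x,j+1)$. For $b\in\wh B^{(\ell)\times}$, the point $[z_{B'},b]$ is
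$K_\ell$-rational and reduces to a smooth point of the component $([b],0)$.
\end{enumerate}
\end{thm}
An element of finite order in $B^\times/\Q^\times$ has order $1$, $2$, $3$, $4$ or
$6$. So the stabilizers of vertices and edges have images of order prime to $p$.

\subsection{Groups of components}\label{SS:components}
In case (1) of Theorem~\ref{T:CD}, $J_B$ is rigid analytically the quotient of a
split torus by a lattice with trivial Galois action. Let $\bT_B^t\subset\bT_B$ be
the Tate module of the torus tensored with $\cO$. Let $\Phi$ be the group of
components of the N\'eron model, and let $\tau_q$ generate the maximal pro-$p$
quotient of $I_q$. The uniformization gives the following (see \cite{Gr72}).
\begin{itemize}
\item[(T1)] $\bT_B^t$ is a sum of copies of $\cO(1)$, and $G_{K_q}$ acts trivially
on $\bT_B/\bT_B^t$.
\item[(T2)] The Kummer class of $P\in J_B(K_q)$ is represented by a cocycle $c_P$
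with values in $\bT_B^t$. There is a Hecke-equivariant isomorphism
$\bT_B^t/(\tau_q-1)\bT_B\simeq\Phi\otimes\cO$ which takes $c_P(\tau_q)$ to the
component of $P$.
\end{itemize}
In case (2), the group $\Phi$ of $J_{B'}$ at $\ell$ is described by Raynaud's theorem
(\cite[\S9.6]{Neron}, \cite[\S1.6]{Ne12}).
\begin{itemize}
\item[(T3)] As a $\TT_{B'}$-module, $\Phi\otimes\cO$ is the quotient of the degree
zero part of $\cO[\cV]$ by the elements $\nabla x=\sum_y w(y)^{-1}(x_y-x)$ for
$x\in\cV$. Here $y$ runs over the edges at $x$, and $x_y$ is the other end of $y$. If
a divisor of degree zero is supported on $K_\ell$-points with smooth reduction, its
image in $\Phi\otimes\cO$ is obtained by replacing each point by its vertex.
\end{itemize}

\section{Construction of the Euler system}\label{S:ES}
\subsection{Level raising}
We need the theorem of Boston, Lenstra and Ribet \cite{BLR} over a ring, so we
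include a proof.
\begin{lm}\label{L:BLR}
Let $A$ be a commutative ring and $\varrho:G\to\GL_2(A)$ a representation such that
$A[G]\to M_2(A)$ is onto. Let $\cN$ be an $A[G]$-module killed by
$\sigma^2-\Tr\varrho(\sigma)\sigma+\det\varrho(\sigma)$ for all $\sigma\in G$. Then
$\cN\simeq\varrho\otimes_A\cN_0$ for an $A$-module $\cN_0$ with trivial action.
\end{lm}
\begin{proof}
Extend $\sigma^*=\det\varrho(\sigma)\sigma^{-1}$ linearly to an anti-involution of
$A[G]$. Let $\mathcal A$ be the quotient of $A[G]$ by the relations
$x+x^*=\Tr\varrho(x)$. It inherits the anti-involution, acts on $\cN$, and maps onto
$M_2(A)$. By Morita equivalence it suffices to show that this map is injective.

Let $x$ be in the kernel. For every $y\in\mathcal A$, both $x$ and $xy$ have trace
zero, so $xy=-y^*x^*=y^*x$. Hence $xyz=z^*y^*x=z^*xy=xzy$ for all $y,z$. Choose $y,z$
so that $w=yz-zy$ maps to $\diag(1,-1)$; then $xw=0$. Expanding $w$ in group elements
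and using $\sigma\tau^*+\tau\sigma^*=\Tr\varrho(\sigma\tau^*)$, we see that $ww^*$ is a
scalar. Its image in $M_2(A)$ is $\det\varrho(w)=-1$. Thus $x=-xww^*=0$.
\end{proof}

For the rest of this section, fix an $n$-admissible form $\cD=(B,g)$ and an
$n$-admissible prime $\ell\nmid\Delta_B$. Let $B'$ be given by
Theorem~\ref{T:CD}(2). Write $J=J_{B'}$, $\bT=\bT_{B'}$ and $\TT=\TT_{B'}$, and let
$\mathcal I\subset\TT$ be the kernel of $\lambda\bmod p^n$.

Define $\tilde g:\cV\to\cO_n$ by $\tilde g(x,j)=\epsilon_\ell^{\,j}g(x)$. Since
$g(T_\ell x)=\epsilon_\ell(\ell+1)g(x)$, the sum of $\tilde g$ over the vertices of
the tree adjacent to a lift of $x\in\cV$ is $(\ell+1)\tilde g(x)$. Let $w(x)$ be the
order of the image in $B^\times/\Q^\times$ of the stabilizer of this lift. An edge $y$
at $x$ has $w(x)/w(y)$ lifts there, so $w(x)\tilde g(\nabla x)=0$. As $p\nmid w(x)$,
(T3) shows that $\tilde g$ induces a linear form
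\[\beta_g:\Phi\otimes\cO\to\cO_n,\qquad\beta_g(tx)=\lambda(t)\beta_g(x)\quad(t\in\TT).\]
We also write $\beta_g$ for its pullback to $J(K_\ell)\otimes\cO$. Let $\Kum$ denote
the Kummer map.

\begin{thm}\label{T:raising}
There is a homomorphism of $\cO[G_\Q]$-modules $\varphi:\bT/\mathcal I\bT\to\Tfn$ such
that
\[\partial_\ell(\varphi_*\Kum(P))=\beta_g(P)\qquad
\text{for all }P\in J(K_\ell)\otimes\cO.\]
\end{thm}
\begin{proof}
The map $\cO_n[G_\Q]\to\mathrm{End}(\Tfn)$ is onto, by (H)(2) and Nakayama's lemma.
By Theorem~\ref{T:good}(1) and the Chebotarev density theorem, Lemma~\ref{L:BLR}
applies to the finite module $\bT/\mathcal I\bT$. So
\[\bT/\mathcal I\bT=\Tfn\otimes\cN_0=(\bu^+\otimes\cN_0)\oplus(\bu^-\otimes\cN_0).\]
Let $\bT^t$ be the toric part of $\bT$ at $\ell$. By (T1), a Frobenius element
$\phi\in G_{K_\ell}$ acts by $\ell^2$ on $\bT^t$ and by $1$ on $\bT/\bT^t$. Since
$\ell^2-1$ is a unit, $\bT=\bT^t\oplus\bT^{\phi=1}$ as $\TT$-modules. Comparing
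eigenspaces of $\phi$, we find
\[\bT^t/\mathcal I\bT^t=\bu^+\otimes\cN_0 .\]
The composite of the map $\bT^t\to\Phi\otimes\cO$ in (T2) with $\beta_g$ kills
$\mathcal I\bT^t$. It is therefore given by $\bu^+\otimes x\mapsto\varphi_0(x)$ for a
linear form $\varphi_0:\cN_0\to\cO_n$. Put $\varphi=\mathrm{id}\otimes\varphi_0$. Then
(T2) gives $\varphi(c_P(\tau_\ell))=\beta_g(P)\bu^+$, as required.
\end{proof}

\subsection{The Tate module at $p$}
Let $\fm=(\varpi,\mathcal I)\subset\TT$. The localization $\bT_\fm$ is a direct
summand of $\bT$ through which $\varphi$ factors.
\begin{lm}\label{L:ordinary}
Let $L$ be the completion of some $K_m$ at a place above $p$. For
$P\in J(L)\otimes\cO$, the image of $\varphi_*\Kum(P)$ in $H^1(L,\Tfn/F_p^+\Tfn)$ is
zero.
\end{lm}
\begin{proof}
The $T_q$ act semisimply on $V=\bT_\fm\otimes\bar\Q_p$. In a common eigenspace $V'$,
choose an eigenvector for $U_p$ and the $\langle a\rangle$, with eigenvalues $\alpha'$
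and $\omega(a)$. Thus $\omega$ is a character of $(\Z/p^n\Z)^\times$, and
$\alpha'\equiv\alpha_p$ and $\omega(a)\equiv a^r$ modulo the maximal ideal. Apply the
Jacquet--Langlands correspondence and twist by $\omega$. This gives a cuspidal
eigenform $f'$ of weight two, level $p^nN^+\Delta_{B'}$ and character $\omega^2$. Its
$U_p$-eigenvalue is the unit $\alpha'$, and its $T_q$-eigenvalue is $\omega(q)$ times
that of $V'$.

The representation $\rho_{f'}$ is irreducible. By Theorem~\ref{T:good}(1) and
Lemma~\ref{L:BLR}, $V'$ is a sum of copies of
$\rho_{f'}\otimes(\omega\circ\varepsilon)^{-1}$, which has determinant $\varepsilon$.
By \cite[Theorem 2]{Wi88}, $\rho_{f'}|_{G_{\Q_p}}$ has a one-dimensional unramified
quotient on which Frobenius acts by $\alpha'$. Hence $V$ has a $G_{\Q_p}$-stable
subspace $V^+$ such that $V^+$ and $V/V^+$ are sums of characters lifting
$\bar\psi^+$ and $\bar\psi^-$ respectively, and inertia acts on $V/V^+$ through a
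finite group. Since $\bar\psi^+\ne\bar\psi^-$, the subspace $V^+$ is unique, and so it
is defined over $E$.

Put $\bT^+=\bT_\fm\cap V^+$ and $\bT^-=\bT_\fm/\bT^+$. All Jordan--H\"older factors of
$\bT^\pm/\varpi$ equal $\bar\psi^\pm$. In particular
$\varphi(\bT^+)\subset F_p^+\Tfn$, so it suffices to show that the image $x$ of
$\Kum(P)$ in $H^1(L,\bT^-)$ is zero. By Lemma~\ref{L:local}(1) we have
$H^0(L,\bT^-/\varpi)=0$, so $H^1(L,\bT^-)$ embeds in $H^1(L,V^-)$, where
$V^-=\bT^-[1/p]$. By \cite[Example 3.11]{BK}, $x$ lies in $H^1_f(L,V^-)$. By
\cite[Corollary 3.8.4]{BK},
\[\dim H^1_f(L,V^-)=\dim H^0(L,V^-)+\dim D_{\mathrm{dR}}(V^-)/\mathrm{Fil}^0 .\]
The first term is zero, and so is the second because $V^-$ is potentially unramified.
\end{proof}

\subsection{The cohomology class $\kappa_\cD(\ell)$}\label{SS:class}
Let $\chi$ be as in \S\ref{SS:twists}. We fix an integer $m\ge n$, depending only on
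$\chi$ and $n$, such that
\begin{itemize}
\item[(a)] $\chi\bmod p^n$ factors through $\Gamma_m$;
\item[(b)] every class in the image of $\cores:H^1(K_m,W_\nu)\to H^1(K,W_\nu)$ is
unramified at all $v\mid N^+$.
\end{itemize}
Both hold for large $m$. To see this for (b), note that $H=H^1(I_v,W_\nu)$ is finite.
So the subgroups of $H$ fixed by $\Frob_v^{p^j}$ are the same for all $j\ge j_0$, say.
If $K_m/K$ has local degree $p^j$ at $v$, local corestriction acts on this subgroup by
$\sum_{i<p^j}\Frob_v^i$. This is zero once $j\ge j_0+n$, and $j$ tends to infinity with
$m$.

By Lemma~\ref{L:image} there is a prime $q_0\nmid pN$ with $\bar\rho(\Frob_{q_0})=-1$.
Then $q_0\equiv1\pmod p$. So $q_0$ is not admissible, and $T_{q_0}$ preserves the
geometric components of $M_{B'}$. As $\alpha_{q_0}-q_0-1\equiv-4\pmod\varpi$, we can put
\[\xi=(T_{q_0}-q_0-1)/(\alpha_{q_0}-q_0-1)\in\TT.\]
This operator takes divisors to $\cO$-linear combinations of divisors of degree zero,
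and $\lambda(\xi)=1$. For a divisor $D$ on $M_{B'}$ rational over a field $L$, put
\[\delta(D)=\varphi_*\Kum(\xi D)\in H^1(L,\Tfn).\]
By (a), $H^1(K_m,W_\nu)=H^1(K_m,\Tfn)\otimes\cO'$. We define
\[\kappa_\cD(\ell)=\cores_{K_m/K}\,\delta\big(\Tr_{H_m/K_m}P_m(1)\big)\in H^1(K,W_\nu).\]
If $q\ne p$ is inert in $K$, then $H_m\subset K_q$, and Shimura's reciprocity law gives
\begin{equation}\label{E:res}
\res_q\kappa_\cD(\ell)=\sum_{a\in G_m}\chi(\sigma_a)\,\delta(P_m(a))
\quad\text{in }H^1(K_q,W_\nu).
\end{equation}

\begin{prop}\label{P:kappa}
The class $\kappa_\cD(\ell)$ is good at every finite place not dividing
$\ell\Delta_B/N^-$.
\end{prop}
\begin{proof}
At $v\nmid pN^+\Delta_{B'}$ it is unramified, because $J$ has good reduction and
$K_m/K$ is unramified. At $v\mid N^+$ it is unramified by (b). At $q\mid N^-$, the map
$\varphi$ sends the toric part of $\bT$ into $F_q^+\Tfn$ by (T1) and
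Lemma~\ref{L:local}(2), so the claim follows from (T2) and \eqref{E:res}. At $v\mid p$,
apply Lemma~\ref{L:ordinary} at each place of $K_m$ above $v$.
\end{proof}

\section{First and second explicit reciprocity laws}\label{S:rec}
We keep the notation of \S\ref{S:ES}. The two laws below, which go back to
\cite{BD05}, are identities in $\cO'/\pi^\nu$.

\begin{thm}[First explicit reciprocity law]\label{T:first}
We have $\partial_\ell(\kappa_\cD(\ell))=\chi(\theta_m(\cD))$.
\end{thm}
\begin{proof}
By Theorem~\ref{T:raising}, (T3) and Theorem~\ref{T:CD}(2),
\[\partial_\ell\,\delta(P_m(a))=\beta_g(\xi P_m(a))=g(\xi[a\varsigma_m])=g([a\varsigma_m]).\]
Now use \eqref{E:res}.
\end{proof}

\begin{thm}[Second explicit reciprocity law]\label{T:second}
Let $\ell'\nmid\Delta_B\ell$ be $n$-admissible. There is an $n$-admissible form
$\cD''=(B'',g'')$ with $\Delta_{B''}=\Delta_B\ell\ell'$ such that
$v_{\ell'}(\kappa_\cD(\ell))=\chi(\theta_m(\cD''))$.
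\end{thm}
\begin{proof}
Let $B''$ be the neighbour of $B'$ at $\ell'$ given by Theorem~\ref{T:good}(2). View
$x\in X_{B''}$ as a supersingular point. Then $\xi x$ defines an element of
$J(\F_{\ell'^2})\otimes\cO$, and we put
\[g''(x)=v_{\ell'}(\varphi_*\Kum(\xi x))\in\cO_n ,\]
where the Kummer class is taken in $H^1(\F_{\ell'^2},\bT)\subset H^1(K_{\ell'},\bT)$.
The map $x\mapsto\Kum(\xi x)$ commutes with $\TT_{B''}$, and $\varphi$ kills
$\mathcal I\bT$. So $(B'',g'')$ is an $n$-admissible form. Kummer maps commute with
reduction at $\ell'$, and $P_m(a)$ reduces to $[a\varsigma_m]$. Hence
$v_{\ell'}\delta(P_m(a))=g''([a\varsigma_m])$, and \eqref{E:res} gives the result.
\end{proof}

\section{Euler system argument}\label{S:argument}
\subsection{Choice of admissible primes}
We keep $\chi$, $n$, $\nu$ and $m$ as above, and let $C=c_0d_\chi$ be as in
Proposition~\ref{P:orth}. The next lemma is modelled on \cite[Theorem 3.2]{BD05}.

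\begin{lm}\label{L:Cheb}
Let $c$ be a non-zero class in $H^1(K,W_\nu)$ or $H^1(K,W_\nu^*)$. There are infinitely
many $n$-admissible primes $\ell$ such that $\res_\ell$ is injective on $\cO'c$.
\end{lm}
\begin{proof}
Replace $c$ by a non-zero multiple killed by $\pi$. Then $c\in H^1(K,\bar V)$, where
$\bar V=T_f\otimes\cO'/\pi$, and by \S\ref{SS:adm} we need $\res_\ell c\ne0$ in
$H^1(K_\ell,\bar V)$. Let $\eta$ be the quadratic character of $K$. We have
$H^1(K,\bar V)=\bigoplus_{i=0}^1H^1(\Q,\bar V\otimes\eta^i)$, compatibly with the same
decomposition for $K_\ell/\Q_\ell$ at inert primes. So we may assume that $c$ is a
cocycle with non-zero class in $H^1(\Q,V')$, where $V'=\bar V\otimes\eta^i$.

Let $L$ be the field cut out by $\Tfn$ and $\eta$. By Lemma~\ref{L:image}, a central
element of $\Gal(L/\Q)$ acts on $V'$ by $-1$, so $H^1(L/\Q,V')=0$. Hence $c|_{G_L}$ is a
non-zero equivariant homomorphism, and its image spans $V'$ by (H)(2). By
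Lemma~\ref{L:image} again, there is $\sigma\in G_\Q$ with $\eta(\sigma)=-1$ and
$\rho(\sigma)=(-1)^ih$. Then $(\sigma-1)V'$ is a line. Since
$c(\tau\sigma)=c(\tau)+c(\sigma)$ for $\tau\in G_L$, we can change $\sigma$ by an element
of $G_L$ so that $c(\sigma)\notin(\sigma-1)V'$.

Take any unramified $\ell\nmid pN$ whose Frobenius is conjugate to $\sigma$ in the
finite extension cut out by $\Tfn$, $\eta$ and $c$. Then $\res_\ell c\ne0$. Moreover
$\ell$ is inert, $\ell\equiv\zeta$ and $\alpha_\ell\equiv(-1)^i(1+\zeta)$ modulo $p^n$.
So $\ell$ is $n$-admissible.
\end{proof}

\subsection{The induction}
For an $n$-admissible form $\cD$, let $t_\cD\in\{0,\dots,\nu\}$ be the valuation of
$\chi(\theta_m(\cD))\in\cO'/\pi^\nu$. An element has \emph{order} $\pi^e$ if its
annihilator is $\pi^e\cO'$.

\begin{prop}\label{P:induction}
Let $\cD=(B,g)$ be an $n$-admissible form, and let $S\subset H^1(K,W_\nu^*)$ be an
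$\cO'$-submodule generated by $s$ elements. Suppose that the elements of $S$ are good at
all finite places, and restrict to zero at all primes dividing $\Delta_B/N^-$. If
$t_\cD+sC<\nu$, then
\[\length_{\cO'}S\le2(t_\cD+sC).\]
\end{prop}
\begin{proof}
We use induction on $s$, and may assume that $S\ne0$. Write $t=t_\cD$. Let $c\in S$ have
maximal order $\pi^e$. By Lemma~\ref{L:Cheb}, choose an $n$-admissible prime
$\ell\nmid\Delta_B$ such that $\res_\ell$ is injective on $\cO'c$. Put
$\kappa=\kappa_\cD(\ell)$ and $j=\nu-t-C-1\ge0$. We claim that
\begin{equation}\label{E:order}
\pi^{j+e}\kappa\ne0 .
\end{equation}
Suppose not. Then $x=\pi^j\kappa$ lies in $H^1(K,W_e)$, and we can pair it with
$c\in H^1(K,W_e^*)$. Recall from \S\ref{SS:adm} that at admissible primes the local
cohomology of level $e$ injects into that of level $\nu$. There are three kinds of places.
\begin{itemize}
\item If $v\mid\Delta_B/N^-$, then $\res_vc=0$, so $\langle x,c\rangle_v=0$.
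\item If $v\nmid\ell\Delta_B/N^-$, then $\pi^C\langle x,c\rangle_v=0$ by
Propositions~\ref{P:kappa} and~\ref{P:orth}.
\item At $\ell$, the class $c$ generates the unramified part of $H^1(K_\ell,W_e^*)$. By
Theorem~\ref{T:first}, the singular part of $x$ has order $\pi^{\nu-t-j}=\pi^{C+1}$. So
$\langle x,c\rangle_\ell$ has order $\pi^{C+1}$.
\end{itemize}
This contradicts \eqref{E:sum} and proves \eqref{E:order}.

Next choose an $n$-admissible prime $\ell'\nmid\Delta_B\ell$ such that $\res_{\ell'}$ is
injective on $\cO'\kappa$. Let $\cD''$ be given by Theorem~\ref{T:second}. Since $\kappa$
is unramified at $\ell'$, \eqref{E:order} shows that $\pi^{j+e}\chi(\theta_m(\cD''))\ne0$.
Thus $t_{\cD''}\le\nu-j-e-1$, that is,
\begin{equation}\label{E:drop}
t_{\cD''}+(s-1)C\le t+sC-e .
\end{equation}

Let $S'$ be the kernel of $\res_\ell$ on $S$, and let $S''$ be the kernel of $\res_{\ell'}$
on $S'$. The images $\res_\ell S$ and $\res_{\ell'}S'$ consist of unramified classes, so
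they are cyclic. They are also killed by $\pi^e$. Hence
\[S=\cO'c\oplus S',\qquad\length S\le\length S''+2e.\]
In particular $S'$, and therefore $S''$, is generated by $s-1$ elements. The elements of
$S''$ restrict to zero at all primes dividing $\Delta_{B''}/N^-$. By \eqref{E:drop}, the
induction hypothesis applies to $\cD''$ and $S''$ and gives $\length S''\le2(t+sC-e)$. The
proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}
Write $\mathcal L=\theta_\infty^2$. We may assume that $\mathcal L\ne0$. Suppose that $\cX$
is generated by $s$ elements over $\Lambda$, and let $\chi$ be a character with
$\chi(\mathcal L)\ne0$. By Lemma~\ref{L:descent}, the module
$S_\chi[\pi^\nu]\subset H^1(K,W_\nu^*)$ is dual to $(\cX\otimes_\chi\cO')/\pi^\nu$, so it is
generated by $s$ elements. For large $n$, the form $\cD_f$ of Proposition~\ref{P:start}
satisfies $t_{\cD_f}=\ord\chi(\theta_\infty)<\nu-sC$. Apply Proposition~\ref{P:induction} to
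$\cD_f$ and $S_\chi[\pi^\nu]$, and let $n\to\infty$. We obtain
\[\length_{\cO'}(\cX\otimes_\chi\cO')\le\ord\chi(\mathcal L)+2sc_0d_\chi .\]
In particular $\cX$ is torsion. Let $\mathcal F$ generate its characteristic ideal. The
Fitting ideal of $\cX$ is contained in $(\mathcal F)$, and Fitting ideals commute with base
change. Hence
\begin{equation}\label{E:final}
\ord\chi(\mathcal F)\le\ord\chi(\mathcal L)+2sc_0d_\chi
\qquad\text{whenever }\chi(\mathcal L)\ne0 .
\end{equation}

We remove the error term as in \cite[\S5.3]{MR}. Identify $\Lambda$ with $\cO[[Z]]$, so that
characters $\chi$ correspond to points $z\in\pi\cO'$.

Let $z_0$ be a zero of $\mathcal F$ in the open unit disc. Let $a$ and $b$ be its
multiplicities in $\mathcal F$ and $\mathcal L$. Fix $\cO'$ containing $z_0$, and take
$z=z_0+p^j$ with $j\to\infty$. Then $d_\chi\le\ord\varpi$ is bounded, and \eqref{E:final}
gives $aj\le bj+O(1)$. So $a\le b$.

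Now take $z=\varpi^{1/j}$ and $\cO'=\cO[z]$. Then $z$ is a uniformizer, so $d_\chi=1$. As
$j\to\infty$, \eqref{E:final} gives $j\mu(\mathcal F)\le j\mu(\mathcal L)+O(1)$. So
$\mu(\mathcal F)\le\mu(\mathcal L)$.

By the Weierstrass preparation theorem, $\mathcal F$ divides $\mathcal L$ in $\Lambda$. \qed

\begin{thebibliography}{KPW17}
\bibitem[BC91]{BC} J.-F. Boutot and H. Carayol, \emph{Uniformisation $p$-adique des courbes
de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque \textbf{196--197}
(1991).
\bibitem[BD98]{BD98} M. Bertolini and H. Darmon, \emph{Heegner points, $p$-adic
$L$-functions, and the Cerednik--Drinfeld uniformisation}, Invent. Math. \textbf{131} (1998).
\bibitem[BD05]{BD05} M. Bertolini and H. Darmon, \emph{Iwasawa's main conjecture for elliptic
curves over anticyclotomic $\Z_p$-extensions}, Ann. of Math. \textbf{162} (2005).
\bibitem[BK90]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives},
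The Grothendieck Festschrift I, Birkh\"auser, 1990.
\bibitem[BLR90]{Neron} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models},
Springer, 1990.
\bibitem[BLR91]{BLR} N. Boston, H. W. Lenstra and K. Ribet, \emph{Quotients of group rings
arising from two-dimensional representations}, C. R. Acad. Sci. Paris \textbf{312} (1991).
\bibitem[Ca86a]{Ca86a} H. Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura},
Compositio Math. \textbf{59} (1986).
\bibitem[Ca86b]{Ca86b} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees
aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).
\bibitem[CH15]{CH15} M. Chida and M.-L. Hsieh, \emph{On the anticyclotomic Iwasawa main
conjecture for modular forms}, Compositio Math. \textbf{151} (2015); arXiv:1304.3311.
\bibitem[CH18]{CH18} M. Chida and M.-L. Hsieh, \emph{Special values of anticyclotomic
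$L$-functions for modular forms}, J. Reine Angew. Math. \textbf{741} (2018); arXiv:1204.2427.
\bibitem[CV05]{CV} C. Cornut and V. Vatsal, \emph{CM points and quaternion algebras}, Doc.
Math. \textbf{10} (2005).
\bibitem[Gr72]{Gr72} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I,
Expos\'e IX, Lecture Notes in Math. \textbf{288}, Springer, 1972.
\bibitem[Ho06]{Ho06} B. Howard, \emph{Bipartite Euler systems}, J. Reine Angew. Math.
\textbf{597} (2006); arXiv:1202.6353.
\bibitem[KPW17]{KPW} C.-H. Kim, R. Pollack and T. Weston, \emph{On the freeness of
anticyclotomic Selmer groups of modular forms}, Int. J. Number Theory \textbf{13} (2017).
\bibitem[LN26]{LN} A. Lei and P. Neamti, \emph{Anticyclotomic Iwasawa theory at potentially
ordinary primes}, arXiv:2611.03195.
\bibitem[LPV26]{LPV} M. Longo, M. R. Pati and S. Vigni, \emph{Anticyclotomic Iwasawa main
conjectures for modular forms}, arXiv:2603.22483.
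\bibitem[MR04]{MR} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc.
\textbf{168} (2004).
\bibitem[Ne12]{Ne12} J. Nekov\'a\v r, \emph{Level raising and anticyclotomic Selmer groups for
Hilbert modular forms of weight two}, Canad. J. Math. \textbf{64} (2012).
\bibitem[PW11]{PW} R. Pollack and T. Weston, \emph{On anticyclotomic $\mu$-invariants of
modular forms}, Compositio Math. \textbf{147} (2011).
\bibitem[Wi88]{Wi88} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to
modular forms}, Invent. Math. \textbf{94} (1988).
\bibitem[Xie19]{Xie} B. Xie, \emph{Iwasawa theory of Hilbert modular forms for anticyclotomic
extensions}, arXiv:1909.10162.
\bibitem[Zh14]{Zh14} W. Zhang, \emph{Selmer groups and the indivisibility of Heegner points},
Camb. J. Math. \textbf{2} (2014).
\end{thebibliography}
\end{document}
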